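# A short proof that a graph can be colored optimally, or a Meyniel obstruction found, in quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, Edmonds, Lévêque and Maffray gave an $O(n^2)$ algorithm that finds, in any graph, either a clique and a coloring of the same size, or an odd cycle of length at least five with at most one chord. We give a short, self-contained proof of this theorem, using a new three-step recursive coloring procedure and a single descent. The same argument lowers the running time in their strong stable set theorem from $O(n^3)$ to $O(n^2)$.

## 1. Introduction

A *Meyniel obstruction*, or simply an *obstruction*, is an odd cycle of length at least five with at most one chord. A graph with no obstruction is a *Meyniel graph*. The following is the main theorem of Cameron, Edmonds, Lévêque and Maffray [1].

**Theorem 1.** *Given any graph $G$ on $n$ vertices, one can find in time $O(n^2)$ either a clique and a coloring of the same size, or an obstruction.*

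A stable set is *strong* if it meets every maximal clique. An ordered maximal stable set $x_1,\dots,x_k$ is *nice* if, for every $i\ge2$, the graph obtained by contracting $x_1,\dots,x_{i-1}$ into one vertex $w$ has no chordless path $w,u,v,x_i$. Niceness is an easily checked certificate of being strong. We also prove the second theorem of [1], where the bound was $O(n^3)$.

**Theorem 2.** *Given any graph $G$ on $n$ vertices and a vertex $r$, one can find in time $O(n^2)$ either a nice, strong stable set containing $r$, or an obstruction.*

### Previous work

Meyniel [7] and Markosyan and Karapetyan [6] proved that Meyniel graphs are perfect. Ravindra [9] showed that they have strong stable sets, and Hoàng [4] showed that every vertex lies in one.

For an input known to be Meyniel, Hertz [3] finds an optimal coloring in time $O(nm)$, where $m$ is the number of edges. The algorithm LexColor of Roussel and Rusu [11] does so in time $O(n^2)$. A single strong stable set of a Meyniel graph can be found in linear time; see [5].

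For arbitrary inputs, Cameron and Edmonds [2] gave polynomial-time versions of both theorems. To my knowledge, the only previous proof of Theorem 1 is that of [1]. In its arXiv version, that proof imports the running time of LexColor from [11] and then runs two inductions. The first uses a case analysis on the position of a chord to turn a "bad path" into a "near-obstruction" of one of four types. The second, with nine cases, turns a near-obstruction into an obstruction.

### What is new

1. **A simpler algorithm.** We replace LexColor by a recursion in the style of quicksort. It keeps no lexicographic labels, and its running time is proved here by a short counting argument.
2. **A simpler correctness proof.** We add one edge to the graph and find an obstruction there by a direct parity argument. If that obstruction uses the added edge, it gives either a true obstruction or the next bad path, wherever its chord lies. This removes the near-obstructions, both long case analyses and one of the two inductions.
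3. **A faster test for niceness.** It takes one adjacency query per edge, which gives the bound in Theorem 2.

Several ideas are borrowed. Giving priority to large colors is due to Roussel and Rusu [11]. Splitting sets by neighborhoods is familiar from lexicographic breadth-first search [10]. The greedy construction of the clique and the descent through odd paths with at most one chord come from [1], and our Lemmas 2 and 4 play the roles of its Lemma 2 and Claim (∗). Lemma 1 is essentially a lemma of Meyniel [8]. Tracking an obstruction whose chord avoids one special vertex is in the spirit of Hertz's quasi-Meyniel graphs [3]. No result from these papers is assumed below.

### Conventions

Graphs are finite, simple and nonempty. We use an adjacency matrix, which can be built in time $O(n^2)$. Paths and cycles have no repeated vertices, but they may have chords. They are *odd* or *even* according to their number of edges. A path or cycle with one chord is stored together with that chord. We write $P+z$ for the subgraph induced by $V(P)\cup\{z\}$.

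## 2. Odd paths

Suppose that a vertex $z$ outside a path $Q$ is adjacent to both ends of $Q$. Cutting $Q$ at every neighbor of $z$ divides it into subpaths, which we call *segments*.

**Lemma 1.** *Let $Q$ be a chordless path, and let $z\notin Q$ be adjacent to both ends of $Q$ but not to all of $Q$. If some segment is odd, in particular if $Q$ is odd, then $Q+z$ contains an obstruction.*

*Proof.* An odd segment of length at least three forms a chordless obstruction with $z$. If there is none, then every segment has length one or is even, and by hypothesis both kinds occur. Two consecutive segments of different kinds form, with $z$, an obstruction with exactly one chord. ∎

Call a path *almost chordless* if it has at most one chord and no chord is incident with an end of the path. Its *shortcut* is the chordless path obtained by using the chord, if there is one, in place of the subpath it spans.

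**Lemma 2.** *Let $P$ be an odd, almost chordless path with shortcut $Q$. Let $z\notin P$ be adjacent to both ends of $P$ but not to all of $Q$. Then $P+z$ contains an obstruction, which can be found in time $O(n)$.*

*Proof.* By Lemma 1 we may assume that all segments of $Q$ are even. In particular, $z$ is not adjacent to both ends of any edge of $Q$. Since $Q$ is even and $P$ is odd, $P$ has a chord $e$, which spans an even subpath. If this subpath has length at least four, it forms an obstruction with $e$. So assume it has length two, and let $h$ be its middle vertex.

If $z$ is not adjacent to $h$, take the segment containing $e$ and reroute it through $h$. With $z$, it forms an obstruction whose only chord is $e$.

If $z$ is adjacent to $h$, cut $P$ at $h$ into two chordless paths. One of them is odd, and $z$ is adjacent to both its ends. It contains the first or last edge of $P$, which is an edge of $Q$, so $z$ is not adjacent to all of it. Apply Lemma 1 to this path.

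All of this takes a constant number of scans of $P$. ∎

## 3. The coloring

The colors are $1,2,\dots$. A vertex *splits* a set $X$ if it has both a neighbor and a non-neighbor in $X$. The following procedure colors a nonempty set $X$ of uncolored vertices. We run it on $X=V(G)$.

> **Color($X$)**
>
> 1. If $X=\{x\}$, give $x$ the least color not yet used on its neighbors, and return.
> 2. Among the colored vertices that split $X$, choose one of largest color, the *pivot*, and let $Y$ be the set of its neighbors in $X$. If no colored vertex splits $X$, let $Y$ consist of any one vertex of $X$.
> 3. Call Color($Y$), and then Color($X\setminus Y$).

**Lemma 3.** *Color($V(G)$) can be run in time $O(n^2)$.*

*Proof.* The recursion is a binary tree with $n$ leaves and $2n-1$ calls. To find a pivot, bucket-sort the colored vertices by decreasing color and test them in turn until one splits $X$. Each test costs $O(|X|)$. A vertex that fails the test splits no subset of $X$, so we mark it. Each subcall receives its own copy of the marks and skips the marked vertices.

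Apart from failed tests, each call does $O(n)$ work. Charge a failed test of $z$ on $X$ to the pairs $(z,y)$ with $y\in X$. The calls whose sets contain $y$ lie on one branch of the recursion, so the marks ensure that each pair is charged at most once. ∎

From now on, $x<y$ means that $x$ was colored before $y$. The set $X$ of any call is an interval in this order, and $Y$ is an initial part of it. The vertices already colored when the call begins are exactly those preceding $X$.

The next lemma is the only property of this order that we need.

**Lemma 4.** *Let $s<x<b$, where $s$ and $x$ have the same color $c$. Let $u$ have color greater than $c$ and be adjacent to $s$ and $b$, but not to $x$. Then $x$ has a neighbor $z<x$ such that*

- *(i) $z$ is nonadjacent to at least one of $u$ and $b$; and*
- *(ii) $z$ is adjacent to $s$ or has color greater than $c$.*

*Proof.* Let $y$ be the later of $u$ and $b$. Consider the call that separates $x$ from $y$, so that $x\in Y$ and $y\in X\setminus Y$. A pivot of this call precedes $x$ and is adjacent to $x$ but not to $y$. So it suffices to show that the call has a pivot satisfying (ii).

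If $s\in Y$, then $|Y|\ge2$. So there is a pivot, and it is adjacent to $s$.

Otherwise $s$ precedes $X$. Note that $b\in X$, since $x<b\le y$. If $u\in X$, then $s$ splits $X$, being adjacent to $u$ but not to $x$. If $u\notin X$, then $u$ precedes $X$ and splits it, being adjacent to $b$ but not to $x$. Either way there is a pivot of color at least $c$. It is adjacent to $x$, so its color is greater than $c$. ∎

## 4. The descent

Fix a color $c$, and let $G_c$ be the subgraph induced by the vertices of color at least $c$. For $y\in G_c$, define

$$f(y)=\text{the earliest vertex of color } c \text{ that is equal or adjacent to } y .$$

Since the coloring is greedy, $f(y)$ exists and $f(y)\le y$. If $n_c$ vertices have color $c$, then all values of $f$ can be computed in time $O(n\,n_c)$.

A *bad path* is an odd, almost chordless path in $G_c$, of length at least three, of the form

$$f(u),\ u,\ \dots,\ v,\ f(v),$$

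in which $f(y)>\max\{f(u),f(v)\}$ for every vertex $y$ strictly between $u$ and $v$ on the path.

**Lemma 5.** *Given a bad path, one can find an obstruction in $G$ in time $O(n^2)$.*

*Proof.* Let $P$ be a bad path with ends $s=f(u)$ and $x=f(v)$. By symmetry assume $s<x$. In time $O(n)$ we shall find either an obstruction or a bad path whose ends both precede $x$. This step can be repeated at most $n$ times, so the lemma follows.

By the definition of a bad path,

$$y\ \ge\ f(y)\ \ge\ x\qquad\text{for every vertex } y \text{ of } P \text{ other than } s \text{ and } u. \tag{1}$$

Let $s,u,b$ be the first three vertices of the shortcut of $P$. No chord is incident with $x$, so $u$ is not adjacent to $x$. Hence $b\neq x$, and $b>x$ by (1). Also $u$ has color greater than $c$, since it lies in $G_c$ and is adjacent to $s$. So there is a vertex $z$ as in Lemma 4, and we find one by scanning all vertices. As $z$ is adjacent to $x$, it is neither $s$ nor $u$. As $z<x$, (1) then shows that $z\notin P$.

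Add the edge $zs$ to $P+z$ if it is missing. By (i), Lemma 2 gives an obstruction $C$ in the resulting graph. If $C$ does not use an added edge, then it is an obstruction in $G$, and we are done.

Otherwise $z$ is not adjacent to $s$ in $G$, and the neighbors of $s$ on $C$ are $z$ and $u$. Thus $R=C-s$ is an odd path of $G$ from $u$ to $z$, of length at least three, with at most one chord. By (ii), $z$ has color greater than $c$. Put $s'=f(z)$. Then $s'\ne s$ and $s'<z<x$.

Both $s$ and $s'$ have color $c$, so neither is an end of $R$. Both precede $x$, so by (1) neither is equal or adjacent to an interior vertex of $R$. There are two possibilities.

- If $s'$ is adjacent to $u$, then $R$ and $s'$ form an obstruction in $G$.
- If not, extend $R$ to the odd path $s,u,\dots,z,s'$. Its only possible chord is that of $R$, so it is almost chordless. Its ends are $f(u)$ and $f(z)$, and both precede $x$. By (1) it is a bad path. ∎

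## 5. Proofs of the theorems

Call an edge of $G_c$ *bad* if its ends can be named $u,v$ so that $f(u)<f(v)$ and $u$ is not adjacent to $f(v)$. In that case $v$ is neither equal nor adjacent to $f(u)$, by the definition of $f(v)$. So $f(u),u,v,f(v)$ is a chordless path of length three, and hence a bad path. By Lemma 5, a bad edge yields an obstruction in time $O(n^2)$.

**Proof of Theorem 1.** Run Color($V(G)$), and let $\ell$ be the number of colors used. Start with a clique $K$ consisting of one vertex of color $\ell$. For $c=\ell-1,\dots,1$, compute $f$ for the color $c$, and choose $v\in K$ with $f(v)$ as late as possible.

- If $f(v)$ is adjacent to all of $K$, add it to $K$.
- Otherwise some $u\in K$ is not adjacent to $f(v)$. Then $f(u)\neq f(v)$, so $f(u)<f(v)$ and the edge $uv$ is bad. Find an obstruction and stop.

If no obstruction is found, we finish with a clique of size $\ell$ and a coloring with $\ell$ colors. The coloring takes time $O(n^2)$ by Lemma 3. The loop takes time $\sum_c O(n\,n_c)=O(n^2)$, and Lemma 5 is used at most once. ∎

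**Proof of Theorem 2.** Run Color($V(G)$), choosing $Y=\{r\}$ in the first call if $n>1$. The vertices of color $1$ form a maximal stable set $x_1<\dots<x_k$ with $x_1=r$. Compute $f$ for $c=1$, and test each edge for badness in constant time. If some edge is bad, find an obstruction. The total time is $O(n^2)$.

Suppose that no edge is bad. If contracting $x_1,\dots,x_{i-1}$ into $w$ gave a chordless path $w,u,v,x_i$, then $f(u)<x_i=f(v)$, and $uv$ would be bad. So the stable set is nice. It is also strong. Indeed, if $K$ is a nonempty clique avoiding it, the extension step in the proof of Theorem 1 gives a vertex of color $1$ adjacent to all of $K$, so $K$ is not maximal. ∎
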